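\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

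\title{Free transport on weighted graphs without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hartglass and Nelson proved that a solution of the Schwinger--Dyson equation on a weighted graph generates the free graph algebra, provided that the potential is a small perturbation of a quadratic one. We replace smallness by a lower bound on the Hessian, imposed only at the solution and only in the minimal tensor product. The bound may be zero or slightly negative, and it holds for some solutions that are saddle points of their potential. We obtain the von Neumann algebra isomorphism for every finite connected graph with at least two edges, and the C*-algebra isomorphism whenever the free graph algebra is simple. In the simple case we also show that every solution, whatever its potential, freely absorbs an infinite semicircular system at the C*-level.
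\end{abstract}

\section*{Introduction}

Weighted graphs provide a flexible model for the interpolated free group factors. A finite connected graph $\Gamma$ with at least two edges and a probability weighting $\mu$ on its vertices determines a C*-algebra $\cS(\Gamma,\mu)$, generated by vertex projections $p_v$ and one Gaussian variable $x_\e$ for each oriented edge. Up to finitely many atoms, its von Neumann closure $\cM(\Gamma,\mu)$ is an interpolated free group factor (see \cite{Har,HN}). The law of the $x_\e$ solves a Schwinger--Dyson equation with a quadratic potential $V_\mu$. Free transport asks which other potentials $W$ produce the same algebras.

Guionnet and Shlyakhtenko \cite{GS14} showed, for graphs with one vertex, that this happens when $W-V_\mu$ is small in a norm on power series. Hartglass and Nelson \cite{HN} extended their theorem to all weighted graphs. Work beyond the perturbative regime has relied on convexity. Dabrowski, Guionnet and Shlyakhtenko \cite{DGS} and Jekel \cite{Jek} obtained von Neumann algebra isomorphisms for classes of uniformly convex potentials. Jekel, Li and Shlyakhtenko \cite{JLS} obtained C*-algebra isomorphisms when the Hessian is uniformly close to the identity. These results allow non-analytic potentials, but they constrain the potential at every tuple of a norm ball, or at every tuple.

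In this paper we use only the Hessian $H=(\J\D W)(y)$ at the solution $y$. We regard it as a self-adjoint matrix over $N\otimes_{\min}N^{\op}$, where $N$ is the C*-algebra of the solution (Definition \ref{def:solution}). Lower bounds of this kind play the role of curvature bounds, and have been used to study the free Laplacian \cite{Diez1,Diez2}. We show that they determine the algebra.

\begin{thm*}
For every $(\Gamma,\mu)$ and $L>0$ there is $\kappa>0$ with the following property. Let $(N,\tau,y)$ solve the Schwinger--Dyson equation for a self-adjoint power series potential, and suppose that $\|y_\e\|\le L$ for all $\e$ and $-\kappa\le H\le L$. Then
\[
W^*(N,\tau)\cong\cM(\Gamma,\mu),
\]
and if $\cS(\Gamma,\mu)$ is simple, then $N\cong\cS(\Gamma,\mu)$. In particular, this holds for every solution with $H\ge0$.
\end{thm*}

The hypothesis follows from the smallness assumption of \cite{HN}, and also from convexity, but it is much weaker than either. For $n$ loops at one vertex, consider
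\begin{equation}\label{eq:example}
W=\frac12\sum_i z_i^2+\frac g4\sum_{i,j}z_iz_jz_iz_j .
\end{equation}
The power series norm of the perturbation is of order $|g|n^2$. We construct solutions with $H\ge\frac12$ for all $|g|\le c\,n^{-1/2}$. When $g<-2/n$, the potential is not convex even at the solution (Proposition \ref{prop:example}).

The minimal tensor norm does not control the usual transport equations, so we proceed differently. Let $\cS_\infty$ be the C*-algebra of a countably infinite semicircular family. In Section \ref{sec:transport} we use the bound on $H$ to construct transport after a free product with $\cS_\infty$. In Section \ref{sec:absorption} we remove this free factor, using no hypothesis on the potential.

The second step builds on OpenAI's proof that the free group factors are isomorphic \cite{OAI}, and on Shlyakhtenko's C*-algebraic version \cite{Shl26}, which shows that a free product of two algebras containing Haar unitaries absorbs $\cS_\infty$. From these papers we take the use of long words to amplify a small motion of the generators, and the intertwining argument. Their constructions start from exactly free unitaries, which we do not have. We use a martingale argument instead.

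\section{Free graph algebra}

Throughout, $(\Gamma,V,E,\mu)$ is a finite connected graph with at least two edges, and $\mu\colon V\to(0,1]$ has total mass one. Loops and multiple edges are allowed. The set $\vec E$ contains two orientations $\e,\e^{\op}$ of each edge that is not a loop, and one orientation $\e=\e^{\op}$ of each loop. The source and target of $\e$ are $s(\e)$ and $t(\e)$.

Traces are faithful tracial states, free products are reduced, and isomorphisms and automorphisms preserve traces. By faithfulness, two families with the same moments generate isomorphic C*-algebras.

Let $(S_e)_{e\in E}$ be a standard semicircular family free from $(\ell^\infty(V),\mu)$. For an orientation $\e$ of $e$ put $S_\e=p_{s(\e)}S_ep_{t(\e)}$. Then $\cS(\Gamma,\mu)$ is generated by $\ell^\infty(V)$ and the $S_\e$; the $x_\e$ of \cite{HN} are scalar multiples of the $S_\e$. Set
\[
\Delta(v)=\sum_{s(\e)=v}\mu(t(\e))-\mu(v).
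\]
By \cite{Har}, $\cS(\Gamma,\mu)$ is simple if and only if $\Delta(v)>0$ for all $v$. This holds for one vertex with at least two loops, and for all Perron--Frobenius weightings.

Let $\cF$ be a C*-algebra with a trace $\tau$. Norms on $\cF\otimes\cF^{\op}$ are minimal tensor norms unless stated otherwise, and $\hat\otimes$ is the projective tensor product. We write
\[
(a\otimes b)(c\otimes d)=ac\otimes db,\qquad (a\otimes b)\#c=acb,\qquad (a\otimes b)^\dagger=b^*\otimes a^*.
\]
A tensor $T$ is \emph{real} if $T=T^\dagger$. The real tensors form a real C*-algebra. With $\E_1=1\otimes\tau$ and $\E_2=\tau\otimes1$, put
\[
\|T\|_{\rc}=\max_{i=1,2}\|\E_i(TT^*)\|^{1/2}\le\|T\|.
\]
The Cauchy--Schwarz inequality for $\E_i$ gives
\begin{equation}\label{eq:pairing}
|(\tau\otimes\tau)((a\otimes b)T)|\le\|T\|_{\rc}\min\{\|a\|_1\|b\|_2,\ \|a\|_2\|b\|_1\}.
\end{equation}
We use the following standard consequences of the Fock space model \cite{Shl99}.

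\begin{fact}\label{fact:gauss}
Let $S=(S_j)$ be a standard semicircular family free from $\cF$, and let $\E$ be the expectation onto $\cF$.
\begin{enumerate}[(i)]
\item If $Z$ is a finite sum of terms $aS_jb\otimes c$, with $a,b\in\cF$ and $c$ in an auxiliary C*-algebra, then $\|Z\|\le\|\E(Z^*Z)\|^{1/2}+\|\E(ZZ^*)\|^{1/2}$. In particular $\|T\#S_j\|\le2\|T\|_{\rc}$, so $T\#S_j$ is defined for all $T\in\cF\otimes\cF^{\op}$.
\item If $T$ is a finite matrix of real tensors, then the joint law of $\cF$ and $T\#S$ depends only on $TT^*$.
\item For $b\in\cF$, the averages over $j\le r$ of $S_jbS_j-\tau(b)$, $S_jbS_{r+j}$, $S_j\otimes S_j$ and $S_j\otimes S_{r+j}$ tend to zero in norm as $r\to\infty$.
\item For a nonzero projection $p\in\cF$, the elements $\tau(p)^{-1/2}pS_jp$ form a standard semicircular family in the corner, free from $p\cF p$.
\end{enumerate}
\end{fact}

\section{Free differential calculus}

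\subsection{The Schwinger--Dyson equation}

As in \cite{HN}, $B_R$ is the algebra of power series in $\ell^\infty(V)$ and variables $z_\e=p_{s(\e)}z_\e p_{t(\e)}=z_{\e^{\op}}^*$ that converge absolutely at radius $R$. The derivation $\p_\e$ vanishes on $\ell^\infty(V)$, and $\p_\e z_\phi=\delta_{\e\phi}\,p_{s(\e)}\otimes p_{t(\e)}$. If $\p_{\e^{\op}}q=\sum q'\otimes q''$, then $\D_\e q=\sum q''q'$. The Jacobian is $[\J f]_{\e\phi}=\p_\phi f_\e$, and $P=\J z$.

\begin{defn}\label{def:solution}
Let $N$ be a C*-algebra with a trace $\tau$, generated by a unital copy of $\ell^\infty(V)$ with $\tau(p_v)=\mu(v)$ and by elements $y_\e=p_{s(\e)}y_\e p_{t(\e)}=y_{\e^{\op}}^*$. Let $W=W^*\in B_R$ for some $R>\max\|y_\e\|$, and put $\xi_\e=(\D_\e W)(y)$. We call $(N,\tau,y)$ a \emph{solution} with potential $W$ if
\begin{equation}\label{eq:SD}
\tau(\xi_\e^*\,q(y))=(\tau\otimes\tau)((\p_\e q)(y))
\end{equation}
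for all $\e$ and all polynomials $q$. Its \emph{Hessian} is $H=(\J\D W)(y)$.
\end{defn}

The Hessian is a self-adjoint element of $PM_{\vec E}(N\otimes N^{\op})P$ \cite[Section 3.1]{HN}, and inequalities for $H$ refer to this C*-algebra. Its entries are given by series that converge in $N\hat\otimes N^{\op}$. Until the end of Section \ref{sec:absorption} we fix a solution.

\subsection{Moment estimates}

Several norm estimates will come from the following elementary lemma, which is proved in the appendix.

\begin{lem}\label{lem:moments}
For every $C>0$ there is $\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$. If $(M_r)_{r\ge0}$ is a non-negative log-convex sequence with $M_0=1$ and
\[
M_{q+2}\le\delta M_q+C\sum_{b=1}^{q/2}M_{q-b}M_{2b}^{1/2}\qquad(q=0,2,4,\dots),
\]
then $M_q\le\delta^{q/20}$ for even $q$. In particular, if $M_r=\tau(|x|^r)$, then $\|x\|\le\delta^{1/20}$.
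\end{lem}

Parts (ii) and (iii) below go back to Biane and Speicher \cite{BS}. Part (i) refines their inequality.

\begin{lem}\label{lem:BG}
Let $(S_j)$ be as in Fact \ref{fact:gauss}, let $\cF_j=C^*(\cF,S_1,\dots,S_j)$, and let $T_j\in\cF_{j-1}\otimes\cF_{j-1}^{\op}$ for $j\le\ell$. There is an absolute constant $C$ such that:
\begin{enumerate}[(i)]
\item $\|\sum T_j\#S_j\|^2\le C\sum\|T_jT_j^*\|_{\rc}$ if the $T_j$ are real;
\item $\|\sum T_j\#S_j\|^2\le C\sum\|T_j\|^2$;
\item $\|\sum_{j\le\ell}a_j(S_jb_jS_j-\tau(b_j))c_j\|\le C\sqrt\ell$ for contractions $a_j,b_j,c_j\in\cF_{j-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume that the $T_j$ are nonzero finite tensors. By homogeneity, assume $\sum\|T_jT_j^*\|_{\rc}=\delta/2$ for a small absolute constant $\delta$. Partition $[0,1]$ into intervals $[t_{j-1},t_j]$ of lengths $2\|T_jT_j^*\|_{\rc}/\delta$, and on the $j$th interval put
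\[
Z_t=\sum_{i<j}T_i\#S_i+\Big(\frac{t-t_{j-1}}{t_j-t_{j-1}}\Big)^{1/2}T_j\#S_j.
\]
Integration by parts in $S_j$ gives
\[
\frac d{dt}\tau(Z_t^{q+2})=\frac{q+2}{2(t_j-t_{j-1})}\sum_{a+b=q}(\tau\otimes\tau)\big((Z_t^a\otimes Z_t^b)T_jT_j^*\big).
\]
The sequence $M_r=\sup_{0<t\le1}t^{-r/2}\tau(|Z_t|^r)$ is finite and log-convex. Applying \eqref{eq:pairing} and integrating, we get $M_{q+2}\le\delta\sum_{b=0}^{q/2}M_{q-b}M_{2b}^{1/2}$. Hence $\|Z_1\|\le1$ by Lemma \ref{lem:moments}.

(ii) Write $T_j=T_j'+iT_j''$ with real tensors and apply (i).

(iii) Realize $S_j=r^{-1/2}\sum_{l\le r}S_{j,l}$, and put $Y_{j,l}=r^{-1/2}\sum_{i<l}S_{j,i}$. By Fact \ref{fact:gauss}(iii), the difference between $S_jbS_j-\tau(b)$ and $r^{-1/2}\sum_l(Y_{j,l}bS_{j,l}+S_{j,l}bY_{j,l})$ tends to zero as $r\to\infty$. Apply (ii), with the pairs $(j,l)$ ordered lexicographically.
\end{proof}

\subsection{Flows}

Fix a set $F=F^{\op}\subset\vec E$, and let $N_F$ be generated by $\ell^\infty(V)$ and the $y_\phi$ with $\phi\notin F$. Let $\cA$ be the algebra of series in the $z_\e$, $\e\in F$, with coefficients from $N_F$ between the variables, that converge absolutely at some radius greater than $\max\|y_\e\|$. For $\e\in F$ extend $\p_\e$ by zero on $N_F$. By continuity, \eqref{eq:SD} holds for $q\in\cA$. We suppress evaluation at $y$ from the notation.

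The next construction is due to Shlyakhtenko \cite{Shl09}, following Voiculescu \cite{Voi02}; see also \cite[Section 2]{Shl26}. We include the proof for power series.

\begin{lem}\label{lem:flow}
For $\e\in F$ and $1\le i\le r$, let $T_{\e i}=P_{\e\e}T_{\e i}$ be finite tensors over $\cA$ with $T_{\e^{\op}i}=T_{\e i}^\dagger$. Put $\nabla_iq=\sum_\e(\p_\e q)T_{\e i}$. There are self-adjoint $\zeta_i\in\cA$ and a one-parameter group $(\alpha_t)$ of automorphisms of $N*C^*(S_1,\dots,S_r)$, fixing $N_F$, whose generator satisfies
\[
Dq=\sum_i\nabla_iq\,\#S_i\quad(q\in\cA),\qquad DS_i=-\zeta_i .
\]
The orbits of the $y_\e$ and the $S_i$ are smooth in norm.
\end{lem}

\begin{proof}
Applying \eqref{eq:SD} to $aqb$ gives
\[
(\tau\otimes\tau)\big((\p_\e q)(a\otimes b)\big)=\tau\big(q\,[\,b\xi_\e^*a-b\,\E_2(\p_\e a)-\E_1(\p_\e b)\,a\,]\big).
\]
So there is $\zeta_i\in\cA$ with $\tau(\zeta_iq)=(\tau\otimes\tau)(\nabla_iq)$. It can be taken self-adjoint, because $\nabla_i(q^*)=(\nabla_iq)^\dagger$. This identity persists on $\cA\langle S\rangle$ if we set $\nabla_iS_j=0$, since by freeness both sides vanish on reduced words that involve $S$.

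Define $D$ formally on $\cA\langle S\rangle$. Let $\D_{\nabla_i}$ and $\D_{S_i}$ be the cyclic derivatives associated with $\nabla_i$ and $\p_{S_i}$. Then
\[
\tau(Dq)=\sum_i(\tau\otimes\tau)\big(\p_{S_i}\D_{\nabla_i}q-\nabla_i\D_{S_i}q\big)=0,
\]
because the two tensors are flips of each other.

The vector field $(Dy,DS)$ is analytic in a norm neighborhood of $(y,S)$, so it has a local analytic integral curve $(y(t),S(t))$. For a polynomial $q$, the derivatives of $\tau(q(y(t),S(t)))$ at zero are $\tau(D^kq)=0$. Thus the law is constant, and substitution defines isometric endomorphisms $\alpha_t$ for small $|t|$. Uniqueness of integral curves gives $\alpha_t\alpha_{t'}=\alpha_{t+t'}$. Hence the $\alpha_t$ are automorphisms, and they extend to all $t\in\R$.
\end{proof}

\subsection{The laws of the edges}

The next two lemmas are proved in the appendix.

\begin{lem}\label{lem:atoms}
Let $F$ be a nonempty set of edges with source $v$, and let $0\ne p\le p_v$ be a projection in $N_{F\cup F^{\op}}$.
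\begin{enumerate}[(i)]
\item If $F=\{\e\}$ is a loop, then the law of $py_\e p$ in $pNp$ has no atoms.
\item Suppose that $F$ contains no loops. Put $Y=\sum_Fpy_\e y_\e^*p$ and $\Delta=\sum_F\mu(t(\e))-\tau(p)$. The spectral measure of $Y$ in $(pNp,\tau)$ has no atoms in $(0,\infty)$, and has mass $\max(0,-\Delta)$ at $0$. If $\Delta>0$, then $Y$ is invertible in $pNp$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:full}
The closed ideal of $N$ generated by any one $p_v$ contains all the $y_\e$, and all $p_{v'}$ with $\Delta(v')>0$.
\end{lem}

\section{Stable free transport}\label{sec:transport}

In this section we assume $\|y_\e\|\le L$ and $-\kappa\le H\le L$, where $\kappa\le1$ is still to be chosen. Constants depend only on $\Gamma$, $\mu$ and $L$.

\subsection{A chain of automorphisms}

Apply Lemma \ref{lem:flow} with $F=\vec E$ and one semicircular $S_e$ for each $e\in E$, where $\nabla_e$ is the sum of $\p_\e$ over the orientations of $e$. Then $\zeta_e$ is the corresponding sum of the $\xi_\e$, and
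\begin{equation}\label{eq:newton}
Dy_\e=S_\e,\qquad DS_\e=-\xi_\e .
\end{equation}
Split the generators of $\cS_\infty$ into tuples $S^{(1)},S^{(2)},\dots$ indexed by $E$. Let $\alpha^{(j)}_t$ be the flow on $\cC=N*\cS_\infty$ that uses $S^{(j)}$ and fixes the other tuples. For a step size $h>0$, put
\[
\beta_m=\alpha_h^{(1)}\cdots\alpha_h^{(m)} .
\]
Thus $\beta_m(y)$ is obtained by solving \eqref{eq:newton} for time $h$, starting from $\beta_{m-1}(y)$ with velocity $S^{(m)}$. This is a free version of Hamiltonian Monte Carlo.

The derivative of one step with respect to the starting position is $J(h)\#$, where $J(t)$ is the solution, in matrices over the projective tensor product, of
\begin{equation}\label{eq:jacobi}
J(t)=P-\int_0^t(t-t')\,\alpha_{t'}(H)J(t')\,dt' .
\end{equation}
Automorphisms act here on both legs. If $J^{(j)}$ denotes $J(h)$ for the $j$th flow, then the derivative of $m$ steps is given by
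\[
J_m=\beta_{m-1}(J^{(m)})\cdots\beta_1(J^{(2)})\,J^{(1)} .
\]

\subsection{Estimates on the Jacobian}

A single step need not contract when $H$ is not strictly positive. The reason that the chain still contracts is that no vector can stay close to the kernel of $H$ for long.

\begin{prop}\label{prop:contract}
There are $\kappa,h>0$, depending only on $\Gamma,\mu,L$, for which $\inf_m\|J_m\|=0$.
\end{prop}

\begin{proof}
Put
\[
H_j=\frac2{h^2}\int_0^h(h-t)\,\beta_{j-1}\alpha_t^{(j)}(H)\,dt .
\]
Then $-\kappa\le H_j\le L$, and \eqref{eq:jacobi} gives $\beta_{j-1}(J^{(j)})=P-\frac{h^2}2H_j+O(h^4)$.

For a tuple $f=(f_\e)$, let $G(f)$ be the column with entries $f_\e\otimes p_{t(\e)}-p_{s(\e)}\otimes f_\e$. Telescoping on monomials gives $G(\xi)=HG(y)$. Write $G_j=G(\beta_jy)$, so that $\|G_j\|\le g:=2L|\vec E|^{1/2}$. Integrating \eqref{eq:newton} twice,
\begin{equation}\label{eq:gauge}
hG(S^{(j)})=G_j-G_{j-1}+\tfrac{h^2}2H_jG_{j-1}+O(h^3).
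\end{equation}
Let $S^{[1]},S^{[2]},\dots$ be free copies of $(S_e)$. By Fact \ref{fact:gauss}(iii), $\frac1r\sum_{l\le r}G(S^{[l]})G(S^{[l]})^*$ converges in norm to the diagonal matrix with entries $(\mu(s(\e))+\mu(t(\e)))P_{\e\e}$. Fix $r$ so that this average is at least $\mu_0P$, where $\mu_0=\min_v\mu(v)$.

Put $t_0=(2g+2)^2/\mu_0$, $h=(t_0/n)^{1/2}$ and $m=nr$, with $n$ large. Realize $S^{[l]}$ as $n^{-1/2}\sum_{(l-1)n<j\le ln}S^{(j)}$. Let $\eta=P\eta$ be a unit vector in a faithful representation. For some $l\le r$ we have $\|G(S^{[l]})^*\eta\|^2\ge\mu_0$. Sum \eqref{eq:gauge} over the $l$th block, take adjoints, and apply the result to $\eta$. This gives $2g+2\le2g+g\frac{h^2}2\sum_j\|H_j\eta\|+O(h)$. So for small $h$,
\begin{equation}\label{eq:lower}
\frac{h^2}2\sum_{j\le m}\|H_j\eta\|\ge\frac1g .
\end{equation}

Now let $A_j=H_j+\kappa P$, $\eta_0=\eta$, $\eta_j=(P-\frac{h^2}2A_j)\eta_{j-1}$, and $\sigma=\frac{h^2}2\sum_{j\le m}\|A_j\eta_{j-1}\|$. Since $0\le A_j\le L+1$, for small $h$ we have
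\[
\|\eta_{j-1}\|^2-\|\eta_j\|^2\ge\frac{h^2}{2(L+1)}\|A_j\eta_{j-1}\|^2 .
\]
As $mh^2=rt_0$, it follows that $\sigma^2\le C(1-\|\eta_m\|^2)$. On the other hand $\|\eta_j-\eta\|\le\sigma$, so the left side of \eqref{eq:lower} is at most $C(\sigma+\kappa)$. For small $\kappa$ we conclude that $\|\eta_m\|\le1-c$, where $c>0$ does not depend on $\eta$, $h$ or $\kappa$. Therefore
\[
\|J_m\|\le1-c+C(\kappa+h^2)<1
\]
for small $\kappa$ and $h$. Finally, $J_{lm}$ is a product of $l$ images of $J_m$ under automorphisms.
\end{proof}

\subsection{Existence of transport}

\begin{lem}\label{lem:poincare}
Let $\cC_0=C^*(\ell^\infty(V),S^{(1)},\dots,S^{(m)})$. Then $\dist(\beta_m(y_\e),\cC_0)\le C\|J_m\|$.
\end{lem}

\begin{proof}
We use the Maurey--Pisier rotation. Adjoin two further free semicirculars $X,X'$, and put $X_\theta=\cos\theta\,X+\sin\theta\,X'$. Let $u_\theta=\sum_vp_v\exp(it_vp_vX_\theta p_v)$, where $t_v$ is a zero of the Fourier transform of the semicircle law of variance $\mu(v)$. The unitary $u_\theta$ commutes with $\ell^\infty(V)$ and has expectation zero onto it.

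There is an embedding $\pi_\theta$ of $\cC$ that conjugates $N$ by $u_\theta$ and fixes $\cS_\infty$. By Duhamel's formula, $\frac d{d\theta}\pi_\theta(y)=T_\theta\#X_{\theta+\pi/2}$, where $T_\theta$ is a column of tensors over $C^*(N,X_\theta)$ with $\|T_\theta\|\le C$. Differentiable dependence on initial conditions gives
\[
\frac d{d\theta}\pi_\theta(\beta_my)=\big(\pi_\theta(J_m)T_\theta\big)\#X_{\theta+\pi/2}.
\]
The semicircular $X_{\theta+\pi/2}$ is free from the coefficients. So, with $a=\beta_m(y_\e)$, Fact \ref{fact:gauss}(i) yields $\|\pi_0(a)-\pi_{\pi/2}(a)\|\le C\|J_m\|$.

The algebras $\pi_0(N)$, $\pi_{\pi/2}(N)$ and $\cC_0$ are free over $\ell^\infty(V)$, because $u_0$ and $u_{\pi/2}$ are centered. Hence the expectation onto $C^*(\pi_0(N),\cC_0)$ fixes $\pi_0(a)$ and sends $\pi_{\pi/2}(a)$ into $\cC_0$. Since $\pi_0$ is isometric and fixes $\cC_0$, the claim follows.
\end{proof}

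\begin{thm}\label{thm:stable}
With $\kappa$ as in Proposition \ref{prop:contract}, there is an isomorphism $N*\cS_\infty\cong\ell^\infty(V)*\cS_\infty$ that fixes $\ell^\infty(V)$.
\end{thm}

\begin{proof}
Put $\tilde S^{(j)}=\beta_j(S^{(j)})$, which equals $\beta_m(S^{(j)})$ for all $m\ge j$. These elements form a standard semicircular family free from $\ell^\infty(V)$. It suffices to show that $\tilde\cC=C^*(\ell^\infty(V),\tilde S)$ is all of $\cC$.

For $m>j$, the automorphism $\beta_m^{-1}\beta_j=\alpha_{-h}^{(m)}\cdots\alpha_{-h}^{(j+1)}$ is conjugate to $\beta_{m-j}$ by a signed permutation of the semicirculars. Lemma \ref{lem:poincare}, followed by an application of $\beta_m$, gives $\dist(\beta_j(y_\e),\tilde\cC)\le C\|J_{m-j}\|$. Hence $\beta_j(y_\e)\in\tilde\cC$. So for every $j$, the algebra $\tilde\cC$ contains
\[
\beta_j\big(C^*(N,S^{(1)},\dots,S^{(j)})\big)=C^*(N,S^{(1)},\dots,S^{(j)}).\qedhere
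\]
\end{proof}

\section{Free absorption}\label{sec:absorption}

In this section the solution is arbitrary.

\subsection{A flow on a corner}

We first choose an edge $\e$, a projection $p\le p_{s(\e)}$ equivalent to a vertex projection, and a self-adjoint $a_2\in pNp$. Both $p$ and $a_2$ will lie in $N_{\{\e,\e^{\op}\}}$.

Suppose some vertex $v$ of minimal weight has two outgoing edges $\e\ne\phi$. Take $p=p_v$, and let $a_2=y_\phi$ if $\phi$ is a loop and $a_2=y_\phi y_\phi^*$ if not.

Otherwise, a vertex $v$ of minimal weight has a single outgoing edge $\phi$, which is not a loop. Its neighbor has an outgoing edge $\e\ne\phi^{\op}$, and so has strictly larger weight. By Lemma \ref{lem:atoms}, $y_\phi y_\phi^*$ is invertible in $p_vNp_v$. Take $a_2=y_\phi^*y_\phi$, and let $p$ be its support.

In both cases put $a_1=py_\e p$ if $\e$ is a loop, and $a_1=py_\e y_\e^*p$ if not. Write $A=pNp$, with normalized trace $\tr$, and $A_i=C^*(p,a_i)$. Since $\tau(p)$ is the minimal weight, Lemma \ref{lem:atoms} shows that the laws of $a_1$ and $a_2$ have no atoms. In the corner we write $1$ for $p$, and we compute $\E_i$ and $\|\cdot\|_{\rc}$ with $\tr$.

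Let $X_j=\tau(p)^{-1/2}pS_jp$ for $j\ge0$, and put
\[
\cC_p=C^*(N,X_0,X_1,\dots)\subset N*\cS_\infty,\qquad\cF_j=C^*(A,X_1,\dots,X_j).
\]
Let $\cG$ be the group of automorphisms of $\cC_p$ that fix $\ell^\infty(V)$ and $p$. Every moment that involves some $X_j$ can be computed in the corner $p\cC_pp=A*\cS_\infty$. Hence an automorphism of this corner that fixes $A$ extends by the identity on $N$. Similarly, an automorphism of the algebra generated by $N$ and some of the $X_j$ that fixes $p$ extends by the identity on the other $X_j$.

Apply Lemma \ref{lem:flow} with $F=\{\e,\e^{\op}\}$ and $T_\phi=i\tau(p)^{-1/2}(p\otimes py_\phi-y_\phi p\otimes p)$ for $\phi\in F$. For $X$ any one of the $X_j$, we obtain a flow on $C^*(N,X)$ with
\[
Dy_\e=i[X,y_\e],\qquad DX=-\zeta,\qquad\zeta=\zeta^*\in A .
\]
Let $U_t$ be the smooth path of unitaries in the corner with $\dot U_t=i\alpha_t(X)U_t$ and $U_0=p$. Then $\alpha_t$ conjugates $y_\e$ by $U_t+p^\perp$. It therefore conjugates $A_1$ by $U_t$, and it fixes $A_2$.

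On the $*$-algebra generated by $A_1$, $A_2$ and $\zeta$ we thus have $Da=\nabla a\,\#X$, where
\[
\nabla a=i(1\otimes a-a\otimes1)\ \ (a\in A_1),\qquad\nabla|_{A_2}=0,\qquad\nabla\zeta\in A\hat\otimes A^{\op}.
\]
This is Voiculescu's liberation derivation \cite{Voi99}. From $\tr(D(aX))=0$ we get
\begin{equation}\label{eq:lib}
\tr(\zeta a)=(\tr\otimes\tr)(\nabla a).
\end{equation}

\subsection{Estimates on long words}

A \emph{monomial} is an expression $c_0u_{j_1}^{\pm1}c_1\cdots u_{j_r}^{\pm1}c_r$ in letters $u_1,u_2,\dots$, with coefficients $c_i\in p\cC_pp$. Its \emph{degree} is the integer vector that records the total exponent of each letter.

\begin{lem}\label{lem:letters}
There are unitaries $u_j=u_j(n)$, in $A_1$ for odd $j$ and in $A_2$ for even $j$, such that the trace of every monomial of nonzero degree tends to zero as $n\to\infty$.
\end{lem}

\begin{proof}
Split the unit of each $A_i''$ into $2^n$ projections of equal trace. Let $u_j$ be the sum of the appropriate projections multiplied by uniform random phases, all independent. The trace of a monomial of nonzero degree has mean zero. Changing one phase changes it by $O(2^{-n})$, so its variance is $O(2^{-n})$ by the Efron--Stein inequality. Thus the traces tend to zero almost surely for a countable dense set of coefficients, and then for all coefficients. Fix such an outcome, and replace each $u_j(n)$ by a unitary of $A_i$ within $1/n$ of it in $\|\cdot\|_2$.
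\end{proof}

From now on, $o(1)$ refers to $n\to\infty$ with all other parameters fixed. If $\Theta$ is an absolutely convergent sum of elementary tensors whose legs are monomials of nonzero degree, then $\|\E_i(\Theta)\|=o(1)$.

Fix an even integer $k$. Put $g_0=1$, $g_j=u_1\cdots u_j$ and $w=g_k$. The degrees of $g_1,\dots,g_k$ are linearly independent. For $0\le j<k$ set
\[
\gamma_j=(-1)^jg_j\otimes g_j^*,\qquad\Xi=\sum_{j<k}\gamma_j,\qquad m=\Xi\#\zeta .
\]
Let $I_j=\{0,\dots,j\}$ for odd $j$, and $I_j=\{0,\dots,j-1\}$ for even $j$. The Leibniz rule gives
\begin{equation}\label{eq:cocycle}
\nabla g_j=i(1\otimes g_j)\sum_{l\in I_j}\gamma_l,\qquad\nabla g_j^*=-i(g_j^*\otimes1)\sum_{l\in I_j}\gamma_l .
\end{equation}
With $\sigma_j=\gamma_j\#X$, it follows that $Dw=i\sum_j\sigma_jw$ and $D\sigma_j=i\sum_{l<j}[\sigma_l,\sigma_j]-\gamma_j\#\zeta$. Hence
\begin{equation}\label{eq:second}
D^2w=-\Big(\sum_j\sigma_j^2+2\sum_{l<j}\sigma_l\sigma_j+im\Big)w=-(k+im)w+Y+o(1),
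\end{equation}
where $Y$ is a sum of $k^2$ terms $a(XbX-\tr(b))c$ with $a,b,c$ unitaries in $A$. The next lemma shows that $m$ is negligible here.

\begin{lem}\label{lem:drift}
$\lim_{k\to\infty}\limsup_{n\to\infty}\|m\|/k=0$.
\end{lem}

\begin{proof}
Constants in this proof do not depend on $k$. Apply \eqref{eq:lib} to $g_j^*zg_j$, and expand by \eqref{eq:cocycle}. The terms with $l=j$ cancel, and those with $l\ne j$ contain a factor $\tr(g_j^*g_l)$ or its conjugate. So, uniformly in $z$,
\[
\tr(mz)=(\tr\otimes\tr)\big((\nabla z)\,\Xi^*\big)+o(1)\|z\|_1 .
\]
Taking $z=m^{q+1}$ gives
\begin{equation}\label{eq:drift}
\tr(m^{q+2})=\sum_{a+b=q}(\tr\otimes\tr)\big((m^a\otimes m^b)(\nabla m)\,\Xi^*\big)+o(1)\|m^{q+1}\|_1 .
\end{equation}
Put $m_l=\sum_{j<k:\,l\in I_j}\gamma_j\#\zeta$ and $\Lambda_l=i(1\otimes m_l-m_l\otimes1)$. By \eqref{eq:cocycle},
\[
(\nabla m)\,\Xi^*=\sum_l\Lambda_l+\sum_l\gamma_l(\nabla\zeta)\gamma_l^*+\Theta,\qquad\Theta=\sum_{l\ne j}(\Lambda_l\gamma_l+\gamma_l\nabla\zeta)\gamma_j^* .
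\]
The first sum is antisymmetric, so it contributes nothing to \eqref{eq:drift}. The second has norm at most $Ck$.

Each summand of $\Theta$ has projective norm at most $Ck$, and its legs have degrees $\pm(\deg g_l-\deg g_j)$. These degrees are nonzero, and they are distinct for distinct pairs $(l,j)$. Therefore $\|\E_i(\Theta)\|=o(1)$, and the cross terms in $\E_i(\Theta\Theta^*)$ are $o(1)$. So $\|\Theta\|_{\rc}\le Ck^2$ for large $n$.

In \eqref{eq:drift}, use the bound on $\E_i(\Theta)$ when $a=0$ or $b=0$, and use \eqref{eq:pairing} otherwise. Put $M_r=\tr(|m/k|^r)$, and note that $M_{q+1}\le\|\zeta\|M_q$. For large $n$ and all even $q$ we obtain
\[
M_{q+2}\le\frac CkM_q+C\sum_{b=1}^{q/2}M_{q-b}M_{2b}^{1/2}.
\]
Now apply Lemma \ref{lem:moments}.
\end{proof}

Let $f=(w+w^*)/\sqrt2$, $T=k^{-1/2}\nabla f$ and $K=TT^*$. The tensor $T$ is real.

\begin{lem}\label{lem:variance}
The tensor $K-1$ is a linear combination of elementary tensors whose legs are monomials of nonzero degree. Moreover $\|\E_i(K^q)\|\le2^qq!+o(1)$ for every $q$.
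\end{lem}

\begin{proof}
With $\Omega=1\otimes w-w^*\otimes1$ we have $K=\frac1{2k}\Omega\,\Xi\Xi^*\Omega^*$. Thus
\[
K-1=\frac1{2k}\sum_{l\ne j}\Omega\gamma_l\gamma_j^*\Omega^*-\frac12(w\otimes w+w^*\otimes w^*),
\]
which proves the first claim. Next, expand $K^q$ as a sum over indices $(l_1,j_1,\dots,l_q,j_q)$. Each term has norm at most $(2/k)^q$. Its legs have nonzero degree modulo $\deg w$ unless $(j_i)$ is a rearrangement of $(l_i)$, and at most $q!\,k^q$ terms are of this kind.
\end{proof}

\subsection{Moving a semicircular into $N$}

Along a chain of flows, $f$ behaves like an Ornstein--Uhlenbeck process with time scale $1/k$. Using many separated time scales makes the quadratic variation nearly scalar.

\begin{lem}\label{lem:chain}
There is an absolute constant $C$ with the following property. For every $\eta>0$ there are $\beta\in\cG$ fixing $X_0$, an element $f\in A$, finitely many $c_j\ge0$ with $\sum c_j^2=1$, and real tensors $T_j$ over $\cF_{j-1}$, such that, with $K_j=T_jT_j^*$,
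\begin{gather*}
\max_\phi\|\beta(y_\phi)-y_\phi\|<\eta,\qquad\Big\|\beta(f)-\sum_jc_jT_j\#X_j\Big\|<\eta,\\
\Big\|\sum_jc_j^2K_j-1\Big\|_{\rc}<\eta,\qquad\|K_j^3\|_{\rc}\le C .
\end{gather*}
\end{lem}

\begin{proof}
We choose large integers $b,\lambda,k_1,\ell,n$, in this order, with $k_1$ even. Put $k_a=\lambda^{2(a-1)}k_1$ for $a\le b$, and define $h$ by $\ell h^2=\lambda/k_1$. Let $\beta_j=\alpha_h^{(1)}\cdots\alpha_h^{(j)}$, where $\alpha^{(j)}$ is the flow that uses $X_j$, and let $\beta=\beta_\ell$.

The automorphism $\beta_j$ fixes $N_{\{\e,\e^{\op}\}}$ and conjugates $y_\e$ by $U^{(j)}+p^\perp$. Here the $U^{(j)}\in\cF_j$ are unitaries that do not depend on $n$, and
\[
U^{(j)}=U^{(j-1)}+ihX_jU^{(j-1)}+O(h^2).
\]
By Lemma \ref{lem:BG}(ii), $\|U^{(\ell)}-1\|=O((\lambda/k_1)^{1/2})$. This gives the first inequality. Note also that $\beta_j$ maps a word in the letters to a monomial of the same degree.

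Form words of lengths $k_1,\dots,k_b$ from disjoint sets of letters, and let $f^{(a)},T^{(a)},K^{(a)},m^{(a)}$ be the associated objects. The third derivative of $t\mapsto\alpha_t(f^{(a)})$ is bounded independently of $n$, since $\alpha_t$ only inserts factors $U_t^{\pm1}$ between the letters. With $\rho_a=1-k_ah^2/2$, Taylor's formula and \eqref{eq:second} give
\[
\beta_j(f^{(a)})=\rho_a\beta_{j-1}(f^{(a)})+h\sqrt{k_a}\,\beta_{j-1}(T^{(a)})\#X_j+h^2Y_j+e_j .
\]
Here $Y_j$ is a sum of at most $2k_a^2$ terms as in Lemma \ref{lem:BG}(iii), and $\|e_j\|\le h^2\|m^{(a)}\|+O_{k_a}(h^3)+o(1)$. Solve this recursion, using $\sum_{i\ge0}\rho_a^i=2/(k_ah^2)$ and $h^2\sqrt\ell\le h$. With $c_{aj}=h\sqrt{k_a}\,\rho_a^{\ell-j}$ we get
\begin{equation}\label{eq:OU}
\Big\|\beta(f^{(a)})-\sum_{j\le\ell}c_{aj}\,\beta_{j-1}(T^{(a)})\#X_j\Big\|\le2e^{-\lambda/2}+\frac{2\|m^{(a)}\|}{k_a}+O_{k_a}(h)+o(1).
\end{equation}

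The windows $\mathcal W_a=\{1\le j\le\ell:\lambda^{-1}\le k_ah^2(\ell-j)<\lambda\}$ are disjoint. As $\ell\to\infty$, the sum $\sum_{j\in\mathcal W_a}c_{aj}^2$ tends to $e^{-1/\lambda}-e^{-\lambda}$, and $\limsup\sum_jc_{aj}^2\le1$. Let $(c'_{aj})_j$ be the restriction of $(c_{aj})_j$ to $\mathcal W_a$, normalized in $\ell^2$. By Lemmas \ref{lem:BG}(i) and \ref{lem:variance}, replacing $c_{aj}$ by $c'_{aj}$ in \eqref{eq:OU} costs $O(\lambda^{-1/2})$.

Now set $f=b^{-1/2}\sum_af^{(a)}$. For $j\in\mathcal W_a$ put $c_j=b^{-1/2}c'_{aj}$ and $T_j=\beta_{j-1}(T^{(a)})$, and put $c_j=0$, $T_j=0$ for the remaining $j$. The second inequality follows from \eqref{eq:OU} and Lemma \ref{lem:drift}, and the fourth from Lemma \ref{lem:variance}.

For the third, write $\sum_jc_j^2K_j-1=\frac1b\sum_aQ_a$, where $Q_a=\sum_j(c'_{aj})^2\beta_{j-1}(K^{(a)}-1)$. By Lemma \ref{lem:variance}, $\|Q_a\|_{\rc}$ is bounded by an absolute constant. For $a\ne a'$ the letters are disjoint, so $\|\E_i(Q_aQ_{a'})\|=o(1)$. Hence $\|\frac1b\sum_aQ_a\|_{\rc}^2\le C/b+o(1)$.
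\end{proof}

Next we complete this martingale to an automorphic image of $X_0$, in the spirit of the Dambis--Dubins--Schwarz theorem.

\begin{lem}\label{lem:step}
There is an absolute constant $C$ such that for every $\theta\in(0,\frac12)$, finite set $F\subset N$ and $\eta>0$, there are $\psi\in\cG$ and $f\in A$ with
\[
\max_{a\in F}\|\psi(a)-a\|<\eta,\qquad\big\|\psi(X_0)-\theta f-\sqrt{1-\theta^2}\,X_0\big\|\le C\theta^3 .
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:chain} with a tolerance smaller than $\theta^2$, and so small that $\beta$ moves $F$ by less than $\eta$. Let $\omega=1/(2\theta^2)$. Truncate by putting $\tilde T_j=\chi(K_j)T_j$, where $\chi(t)=\min(1,\sqrt{\omega/t})$. Then $\tilde T_j$ is real and $\tilde T_j\tilde T_j^*=\min(K_j,\omega)$.

Both $K_j-\tilde T_j\tilde T_j^*$ and $(T_j-\tilde T_j)(T_j-\tilde T_j)^*$ are functions of $K_j$ lying between $0$ and $K_j^3/\omega^2$. Their $\rc$-norms are therefore $O(\theta^4)$. Put $Q=\sum c_j^2\tilde T_j\tilde T_j^*$. Using Lemma \ref{lem:BG}(i), we get
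\begin{equation}\label{eq:trunc}
\Big\|\beta(f)-\sum_jc_j\tilde T_j\#X_j\Big\|\le C\theta^2,\qquad\|Q-1\|_{\rc}\le C\theta^2,\qquad\theta^2Q\le\tfrac12 .
\end{equation}

Let $R_j=(1-\theta^2\sum_{i\le j}c_i^2\tilde T_i\tilde T_i^*)^{1/2}$, an invertible real tensor over $\cF_{j-1}$. The tensors $a=\theta c_jR_{j-1}^{-1}\tilde T_j$ and $b=R_{j-1}^{-1}R_j$ satisfy $aa^*+bb^*=1$. With $c=(1+a^*(bb^*)^{-1}a)^{-1/2}$, the real matrix
\[
O_j=\begin{pmatrix}a&b\\c&-ca^*(b^*)^{-1}\end{pmatrix}
\]
is invertible and satisfies $O_jO_j^*=1$. By Fact \ref{fact:gauss}(ii), there is an automorphism $\vartheta_j\in\cG$ that fixes $N$ and the other $X_i$, and sends $(X_0,X_j)$ to $O_j\#(X_j,X_0)$. It satisfies
\[
\vartheta_j(R_{j-1}\#X_0)=\theta c_j\tilde T_j\#X_j+R_j\#X_0 .
\]
So $\vartheta=\vartheta_\ell\cdots\vartheta_1$ fixes $N$, and
\[
\vartheta(X_0)=\theta\sum_jc_j\tilde T_j\#X_j+(1-\theta^2Q)^{1/2}\#X_0 .
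\]
By functional calculus, $\|(1-\theta^2Q)^{1/2}-\sqrt{1-\theta^2}\|_{\rc}\le C\theta^2\|Q-1\|_{\rc}$. By \eqref{eq:trunc}, $\psi=\beta^{-1}\vartheta$ has the required properties.
\end{proof}

We use the following criterion \cite[Section 1.1]{Shl26}. Let $\cC_1\subset\cC_2\subset\cC_3$ be unital inclusions of separable C*-algebras with a trace. Suppose that for every finite $F\subset\cC_2$, every $z\in\cC_3$ and every $\eta>0$, some automorphism of $\cC_3$ fixing $\cC_1$ moves $F$ by less than $\eta$ and brings $z$ within $\eta$ of $\cC_2$. Then there is an isomorphism $\cC_2\cong\cC_3$ that fixes $\cC_1$.

\begin{thm}\label{thm:corner}
There is an isomorphism $N\cong\cC_p$ that fixes $\ell^\infty(V)$ and $p$.
\end{thm}

\begin{proof}
Let
\[
d=\sup_{F,\eta}\ \inf\Big\{\dist(\psi(X_0),N):\psi\in\cG,\ \max_{a\in F}\|\psi(a)-a\|<\eta\Big\}\le2,
\]
where $F$ ranges over the finite subsets of $N$. Given $F,\eta,\theta$, take $\psi$ and $f$ from Lemma \ref{lem:step}. Choose $\psi'\in\cG$ that moves $F\cup\{f\}$ by less than $\eta$ and satisfies $\dist(\psi'(X_0),N)<d+\eta$. Then $\psi'\psi$ moves $F$ by less than $2\eta$, and
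\[
\dist(\psi'\psi(X_0),N)\le C\theta^3+\eta+\sqrt{1-\theta^2}\,(d+\eta).
\]
Hence $d\le C\theta^3+\sqrt{1-\theta^2}\,d$, which gives $d\le2C\theta$. As $\theta$ is arbitrary, $d=0$.

Now fix $r$. For $i=0,\dots,r$ in turn, apply this conclusion to $X_i$, using only the $X_j$ with $j>r$ as auxiliary variables. We obtain $\psi_i\in\cG$ that fixes $X_j$ for $j\le r$, $j\ne i$, and sends $X_i$ close to some $f_i\in N$. We may require $\psi_i$ to nearly fix $F\cup\{f_0,\dots,f_{i-1}\}$. Then $\psi_r\cdots\psi_0$ nearly fixes $F$ and sends every $X_i$, $i\le r$, close to $f_i$, to any prescribed accuracy. Polynomials in $N$ and the $X_i$ are dense in $\cC_p$, so the criterion applies.
\end{proof}

\section{Isomorphism results}

\begin{thm}\label{thm:absorb}
Let $(N,\tau,y)$ be any solution, and put $M=W^*(N,\tau)$.
\begin{enumerate}[(i)]
\item If $\cS(\Gamma,\mu)$ is simple, then $N\cong N*\cS_\infty$ by an isomorphism that fixes $\ell^\infty(V)$.
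\item In general $M=M_0\oplus\bigoplus_{\Delta(v)<0}\C r_v$, where $r_v\le p_v$ has trace $-\Delta(v)$, and $M_0$ is a $\mathrm{II}_1$ factor with $M_0\cong M_0*L(\F_\infty)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $e$ be a projection in a matrix algebra over the real tensors of $N$. Let $\cC(e)$ be generated by $N$ and the tuples $e\#S^{(j)}$, $j\ge1$, where the $S^{(j)}$ are free semicircular tuples. By Fact \ref{fact:gauss}(ii), $\cC(e)$ depends only on the equivalence class of $e$, up to isomorphisms that fix $N$. Relabeling shows that repeating a direct summand of $e$ does not change $\cC(e)$.

Put $e_0=p\otimes p$. By Lemma \ref{lem:full}, $p$ is full in $N$, so $1\otimes1=\sum_{i\le r}T_ie_0T_i^*$ for some tensors $T_i$. Taking real parts, we may assume that the $T_i$ are real. Thus $e_0^{\oplus r}\sim1\oplus e'$ for some $e'$, and also $1\sim e_0\oplus(1-e_0)$. It follows that
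\[
\cC_p=\cC(e_0)\cong\cC(1\oplus e')\cong\cC(1\oplus1\oplus e')\cong\cC(1\oplus e_0)\cong\cC(1)=N*\cS_\infty .
\]
Now apply Theorem \ref{thm:corner}.

(ii) Let $r_v$ be the kernel projection of $\sum_{s(\e)=v}y_\e y_\e^*$ in $p_vMp_v$. It annihilates every $y_\e$ on both sides, so it is central and $Mr_v=\C r_v$. By Lemma \ref{lem:atoms}, $\tau(r_v)=\max(0,-\Delta(v))$. By Lemma \ref{lem:full}, the central support of $p$ is $z=1-\sum r_v$. Theorem \ref{thm:corner} gives $pMp\cong pMp*L(\F_\infty)$, so $M_0=Mz$ is a $\mathrm{II}_1$ factor. It also gives $M_0\cong W^*(M_0,X_0,X_1,\dots)$. Since $p$ is full in $M_0$, the argument of (i) identifies this algebra with $M_0*L(\F_\infty)$.
\end{proof}

\begin{thm}\label{thm:main}
For every $(\Gamma,\mu)$ and $L>0$ there is $\kappa>0$ such that every solution with $\max\|y_\e\|\le L$ and $-\kappa\le H\le L$ satisfies
\[
W^*(N,\tau)\cong\cM(\Gamma,\mu)\qquad\text{and}\qquad N*\cS_\infty\cong\cS(\Gamma,\mu)*\cS_\infty .
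\]
If $\cS(\Gamma,\mu)$ is simple, then $N\cong\cS(\Gamma,\mu)$. These isomorphisms preserve the traces and fix every $p_v$.
\end{thm}

\begin{proof}
The tuple $(S_\e)$ is itself a solution, with Hessian $P$. So Theorem \ref{thm:stable} identifies both $N*\cS_\infty$ and $\cS(\Gamma,\mu)*\cS_\infty$ with $\ell^\infty(V)*\cS_\infty$. In the simple case, Theorem \ref{thm:absorb}(i) removes $\cS_\infty$ from both sides.

For the von Neumann algebras, write $M=M_0\oplus Q$ as in Theorem \ref{thm:absorb}(ii), and let $z$ be the unit of $M_0$. We use three known facts. The free product of $L(\F_\infty)$ with a finite-dimensional algebra is $L(\F_\infty)$ \cite{Dyk}. Every nonzero corner of $L(\F_\infty)$ is isomorphic to $L(\F_\infty)$ \cite{Rad}. Finally, by \cite[Theorem 1.2]{Dyk},
\[
z\big((M_0\oplus Q)*L(\F_\infty)\big)z\cong M_0*z\big((\C z\oplus Q)*L(\F_\infty)\big)z .
\]
By Theorem \ref{thm:stable} the left side is $L(\F_\infty)$. The right side is $M_0*L(\F_\infty)\cong M_0$. The same argument applies to $\cM(\Gamma,\mu)$, whose atoms have the same traces. This gives the isomorphism, and an inner automorphism of the factor summand matches the projections $p_v-r_v$.
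\end{proof}

\begin{rem}
If $W-V_\mu$ is small as in \cite{HN}, then $H$ is close to a positive invertible diagonal matrix, so Theorem \ref{thm:main} applies. It also applies if $\tau(W(\cdot))$ is convex near $y$ in $N*\cS_\infty$. Indeed, for a column $T=PT$ with $T_{\e^{\op}}=T_\e^\dagger$, the second derivative in the direction $T\#S$ is $\langle HT,T\rangle$, so convexity forces $H\ge0$.
\end{rem}

The converse implication fails, by the following proposition. Its proof is in the appendix.

\begin{prop}\label{prop:example}
There is an absolute constant $c>0$ such that for all $n\ge2$ and all real $g$ with $|g|\le c\,n^{-1/2}$, the potential \eqref{eq:example} has a solution with $H\ge\frac12$. This solution therefore generates the C*-algebra of $n$ free semicirculars. If also $g<-2/n$, then $t\mapsto\tau(W(y_1+t,y_2,\dots,y_n))$ has a strict local maximum at $0$.
\end{prop}

\begin{rem}
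The lower bound on $H$ cannot be dropped. Take $W=\frac14z_1^4-\frac a2z_1^2+\frac12z_2^2$. The free product of the two equilibrium measures is a solution with $H\ge-a$. For $a>2$ the spectrum of $y_1$ is disconnected, so $N$ has a nontrivial projection, whereas the C*-algebra of two free semicirculars has none.

We have not determined the best $\kappa$. When $\cS(\Gamma,\mu)$ is not simple, we do not know whether the factor $\cS_\infty$ can be removed from the C*-isomorphism outside the perturbative range of \cite{HN}. Also, our isomorphisms are constructed as limits, and we do not claim that they are given by power series.
\end{rem}

\section*{Appendix}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:moments}}]
Put $\eta=\delta^{1/3}$ and $R=\delta^{1/20}$. We show that $M_r\le\eta R^r(r+1)^{-4}$ for $r=1$ and for even $r\ge2$. For $r=1,2$ and small $\delta$, this follows from $M_1^2\le M_2\le\delta$.

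Suppose the bound holds up to an even $q\ge2$. By log-convexity it holds, with an extra factor $2$, for odd $r<q$. For $b\le q/2$ we have $q-b+1\ge(q+3)/3$, and $\sum_b(2b+1)^{-2}$ converges. Therefore
\[
M_{q+2}\le(81\delta+C'\eta^{1/2})\,\eta R^q(q+3)^{-4},
\]
where $C'$ depends only on $C$. For small $\delta$ we have $81\delta+C'\delta^{1/6}\le R^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:atoms}}]
Let $\nu$ be the spectral measure in question, of total mass $\tau(p)$.

(i) For smooth $f$, equation \eqref{eq:SD} gives $\iint\frac{f(s)-f(t)}{s-t}\,d\nu\,d\nu\le C\|f\|_\infty$. Taking $f$ bounded, increasing and arbitrarily steep at a given point excludes an atom there.

(ii) Apply \eqref{eq:SD} to $f(Y)y_\e$ and sum over $\e\in F$. Since $\p_\e Y=p\otimes y_\e^*p$, we get
\[
\Big|\iint\frac{sf(s)-tf(t)}{s-t}\,d\nu(s)\,d\nu(t)+\Delta\int f\,d\nu\Big|=\Big|\sum_F\tau(\xi_\e^*f(Y)y_\e)\Big|\le C\int|f(s)|\sqrt s\,d\nu(s).
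\]
Taking $sf(s)$ to be a steep increasing step at a positive point excludes an atom there.

Next take $f(s)=\eta/(s+\eta)$ and let $\eta\to0$. This gives $\nu_0(\nu_0+\Delta)=0$, where $\nu_0=\nu(\{0\})$. The support of $Y$ has trace at most $\sum_F\mu(t(\e))$, so $\nu_0\ge-\Delta$. Hence $\nu_0=\max(0,-\Delta)$.

Finally, let $\Delta>0$. Take $f(s)=(s+\eta)^{-r}$, and put $m_r=\int f\,d\nu$. We have $sf(s)=(s+\eta)^{1-r}-\eta(s+\eta)^{-r}$, and $-\eta(s+\eta)^{-r}$ is increasing. So for $r\ge1$,
\[
\Delta m_r\le\sum_{a=1}^{r-1}m_am_{r-a}+Cm_{r-1/2}\le\sum_{a=1}^{r-1}m_am_{r-a}+\frac\Delta2m_r+C'm_{r-1}.
\]
Comparison with the Catalan recursion gives $m_r\le(C'')^r$, uniformly in $\eta$. Thus $Y$ is invertible.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:full}}]
Let $I$ be the ideal. Suppose $y_\e\in I$, and let $\phi\ne\e$ be another edge with the same source $v'$. If $\phi$ is a loop, put $a=y_\phi$ and $c=p_{v'}$. Otherwise put $a=c=y_\phi y_\phi^*$. We claim that $c\in I$.

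By Lemma \ref{lem:atoms}, the measure $\tau(c\,\cdot)$ on the spectrum of $a$ has no atoms. So there is a unitary $u\in C^*(p_{v'},a)$ such that the elements $u_j=c^{1/2}u^j$ are orthogonal in $L^2$. Put
\[
d=y_\e\xi_\e^*-\mu(t(\e))p_{v'},\qquad x=\frac1k\sum_{j\le k}u_j(d+d^*)u_j^* .
\]
Applying \eqref{eq:SD} to $zy_\e$ gives $\tau(dz)=\sum\tau(z')\tau(z''y_\e)$, where $\p_\e z=\sum z'\otimes z''$. Since $\p_\e u_j=0$, the tensor $\p_\e x=\sum x'\otimes x''$ has projective norm bounded independently of $k$, and
\[
\tau(x^{q+2})=\frac2k\,\mathrm{Re}\sum_{j\le k}\ \sum_{l+b=q}\ \sum\tau(u_j^*x^lx')\,\tau(x''x^bu_jy_\e).
\]
In the sum over $j$, apply Bessel's inequality to the factor with the smaller power of $x$, and bound the other factor in $L^1$. With $M_r=\tau(|x|^r)$ this gives $M_{q+2}\le Ck^{-1/2}\sum_{b=0}^{q/2}M_{q-b}M_{2b}^{1/2}$. By Lemma \ref{lem:moments}, $\|x\|\to0$ as $k\to\infty$. Since $x\equiv-2\mu(t(\e))c$ modulo $I$, the claim follows.

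The ideal contains the edges at $v$, so by connectedness it contains all the $y_\e$. A vertex $v'$ with a loop has a second outgoing edge, so $p_{v'}\in I$ by the claim. If $v'$ has no loop and $\Delta(v')>0$, then $p_{v'}\in I$ by Lemma \ref{lem:atoms}(ii).
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:example}}]
Put $\Phi(x,x',x'')_i=\sum_jx_jx_i'x_j''$, so that $\D W=z+g\Phi(z,z,z)$. We work in the semicircular algebra over $L^2(\R;\R^n)$. For an $n$-tuple $x$ of odd polynomials in orthonormal semicirculars, let $[x]=\|\J x\|$. Let $\mathcal X$ be the completion in this norm.

If $S'$ is a free copy of the semicirculars $S$, then rotating $S$ into $S'$ shows that
\begin{equation}\label{eq:rot}
\|F-\tau(F)\|\le\tfrac\pi2\|\J F\#S'\|
\end{equation}
for every polynomial $F$ with coefficients in an auxiliary C*-algebra. Put $Z=\J x\#S'$. The matrices $(\E(Z_i^*Z_l))_{il}$ and $(\E(Z_iZ_l^*))_{il}$ are at most $[x]^2$, and $a\mapsto[x]^2\tau(a)-\E(Z_laZ_l^*)$ is completely positive. By \eqref{eq:rot} and Fact \ref{fact:gauss}(i),
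\[
\Big\|\sum_i\lambda_ix_i\Big\|\le\pi[x]\,\|\lambda\|_2,\qquad\Big\|\sum_jx_j\otimes x_j'\Big\|\le C\sqrt n\,[x][x'].
\]
In particular, the scalar matrices $(\tau(x_lx_i'))_{il}$ and $(\tau(x_ix_l'^*))_{il}$ have norm at most $C[x][x']$. For the matrix $Y=(Z_lx_i')_{il}$ we have
\[
\E(Y^*Y)_{ll'}=\sum_ix_i'^*\,\E(Z_l^*Z_{l'})\,x_i',\qquad\E(YY^*)_{ii'}=\sum_l\E(Z_lx_i'x_{i'}'^*Z_l^*),
\]
and both matrices have norm at most $Cn[x]^2[x']^2$. The other term in the derivative of $(x_lx_i')_{il}$ is the adjoint of a matrix of the same form. So \eqref{eq:rot} gives $\|(x_lx_i')_{il}\|\le C\sqrt n\,[x][x']$.

The Jacobians of $\Phi$ in its three arguments are $(1\otimes x_i'x_l'')_{il}$, $(\delta_{il}\sum_jx_j\otimes x_j'')_{il}$ and $(x_lx_i'\otimes1)_{il}$. We have now bounded all three, since passing to the opposite algebra transposes the first. Hence
\[
[\Phi(x,x',x'')]\le C\sqrt n\,[x][x'][x''],\qquad\|(\J\D W)(x)-1\|\le C|g|\sqrt n\,[x]^2 .
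\]

Let $\sigma_t$ be the time shift. Let $x^0_i$ be the semicircular associated with the function $\sqrt2\,e^t1_{t<0}$ in the $i$th coordinate, so that $[x^0]=1$. For complex $g$ with $|g|\le c\,n^{-1/2}$, the contraction principle in $\mathcal X$ gives a solution of
\[
y=x^0-g\int_0^\infty e^{-t}\sigma_{-t}\Phi(y,y,y)\,dt
\]
that is holomorphic in $g$, with $[y-x^0]\le\frac1{20}$ and $\|(\J\D W)(y)-1\|\le\frac12$.

For real $g$ the tuple $y$ is self-adjoint, and $\sigma_t(y)$ is a stationary solution of the free Langevin equation for $W$, of norm at most $3$. For all sufficiently small real $g$ (depending on $n$), the law of such a solution satisfies \eqref{eq:SD} by \cite{GS09}. Both sides of \eqref{eq:SD}, written with $\xi_i$ in place of $\xi_i^*$, are holomorphic in $g$. So the equation holds in the whole range.

Finally, $\|y_i-x_i^0\|\le\pi/20$, so $\tau(y_i^2)\ge\frac12$. The function in the statement has first derivative $\tau(\xi_1)=0$ at $0$. Its second derivative is $1+g(\sum_j\tau(y_j^2)+2\tau(y_1^2))$, which is negative when $g<-2/n$.
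\end{proof}

\end{document}
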